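\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\wG{\widehat{G}}
\newcommand\oG{\overline{G}}
\newcommand\ba{{\mathbf a}}
\newcommand\et{\text{\'et}}
\newcommand\red{{\rm red}}
\newcommand\id{{\rm id}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Ob{{\rm Ob}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Spec{{\rm Spec}}
\newcommand\car{{\rm char}}

\title{Averaging and linearization of line bundles}
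\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a connected reductive group act on a scheme of finite type in
characteristic $0$. We show that every line bundle has a tensor product of
translates which becomes linearizable on a free abelian cover, whatever the
singularities. We then determine the linear algebraic groups, and in
characteristic $0$ the stabilizers, for which either assumption can be removed
from Brion's \'etale version of Sumihiro's theorem. This answers a question of
Brion.
\end{abstract}

\section{Introduction}

Let $G$ be a connected linear algebraic group over an algebraically closed
field $k$. Call a $G$-scheme \emph{$G$-quasiprojective} if it has an ample
$G$-linearized line bundle, that is, an equivariant immersion in the
projectivization of a finite-dimensional $G$-module. By results of Mumford and
Sumihiro \cite{MFK,Su74,Su75}, every line bundle on a normal $G$-variety has a
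linearizable power, and such a variety is a union of $G$-quasiprojective open
subsets. Both statements fail for nodal curves. One therefore says that a
$G$-scheme $X$ is \emph{locally $G$-quasiprojective at $x$} if $x$ lies in the
image of an equivariant \'etale morphism $W\to X$, where $W$ is
$G$-quasiprojective.

Denote by $\wG$ the character group of $G$, and by $n$ the exponent of the
finite group $\Pic(G)$. Extending work of Alexeev \cite{Al} on torus actions,
Brion proved the following for a \emph{seminormal} $G$-variety $X$
\cite[Thms.~1.1, 4.4, 4.7]{Br}. For any line bundle $L$ on $X$, the power
$L^{\otimes n}$ becomes linearizable on some $\wG$-torsor over $X$. If $X$ is
also \emph{quasi-projective}, then it is locally $G$-quasiprojective at every
point. He removed seminormality from the latter statement when $G$ is a torus
or $\car(k)>0$, and asked whether quasi-projectivity is needed
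\cite[Rem.~4.9]{Br}. Later, Alper, Hall and Rydh \cite{AHR} removed both
assumptions at the points with linearly reductive stabilizer; this covers all
torus actions. Their theorem does not apply, for example, to a point of a
complete ${\rm SL}_2$-variety whose stabilizer is a Borel subgroup.

In this article we find out when each of the two assumptions is needed. Without
seminormality, it may happen that no power of $L$ is linearizable on any
$\wG$-torsor, already for $G=\bG_m$. The remedy is to replace powers of $L$
with tensor products of its translates. We denote by $N$ the unipotent radical
of $G$, and by $\sigma:X^+\to X$ the seminormalization of $X_\red$.

\begin{theorem}\label{thm:A}
Assume that $\car(k)=0$. Let $X$ be a $G$-scheme of finite type, possibly
nonreduced, and $L$ a line bundle on $X$.

\smallskip\noindent
{\rm (i)} If $L$ is $N$-linearizable, then there exist $a_1,\dots,a_m\in G$,
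where $m\geq1$, and a $\wG$-torsor $\pi:Y\to X$ such that
$\pi^*(a_1^*L\otimes\cdots\otimes a_m^*L)$ is $G$-linearizable.

\smallskip\noindent
{\rm (ii)} If $G$ is reductive, then there exist a line bundle $L'$ on $X$ with
$\sigma^*L'\cong\sigma^*L^{\otimes n}$, and a $\wG$-torsor $\pi:Y\to X$, such
that $\pi^*L'$ is $G$-linearizable.

\smallskip\noindent
{\rm (iii)} If the $N$-linearizable line bundles on $X$ form an ample family,
then there is an equivariant torsor $X'\to X$ under a finite abelian group such
that $X'$ is a union of $G$-stable, $G$-quasiprojective open subschemes.
\end{theorem}

The assumption in (iii) means that $X$ is covered by affine open subsets of the
form $X_s=\{s\neq0\}$, where $s$ is a section of an $N$-linearizable line
bundle. Every line bundle is $N$-linearizable if $G$ is reductive, and also if
$X$ is seminormal (by Brion's theorem for $N$). So (iii) contains Brion's local
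result in characteristic $0$, and applies to all quasi-projective schemes when
$G$ is reductive. Since products of translates preserve ampleness, (i) shows
that \emph{every quasi-projective scheme with an action of a connected
semisimple group in characteristic $0$ embeds equivariantly in the
projectivization of a finite-dimensional module}.

Our second result shows that, in terms of the group and the stabilizer, nothing
more can be gained. A linear algebraic group, connected or not, is called
reductive if its unipotent radical is trivial.

\begin{theorem}\label{thm:B}
Assume that $\car(k)=0$, and let $H\subset G$ be a closed subgroup.

\smallskip\noindent
{\rm (i)} All quasi-projective $G$-varieties are locally $G$-quasiprojective at
all points with stabilizer $H$ if and only if $G$ or $H$ is reductive.

\smallskip\noindent
{\rm (ii)} All seminormal $G$-varieties are locally $G$-quasiprojective at all
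points with stabilizer $H$ if and only if $H$ is reductive.
\end{theorem}

The sufficiency of ``$H$ reductive'' is the theorem of Alper, Hall and Rydh;
the other implications are proved here. If one does not prescribe the
stabilizer, the answer is complete in every characteristic:

\begin{corollary}\label{cor:C}
{\rm (i)} All quasi-projective $G$-varieties are everywhere locally
$G$-quasiprojective if and only if $G$ is reductive or $\car(k)>0$.

\smallskip\noindent
{\rm (ii)} All seminormal $G$-varieties are everywhere locally
$G$-quasiprojective if and only if $G$ is a torus. For any other $G$, there is
a complete irreducible counterexample.
\end{corollary}

Part (ii) answers Brion's question. For $G=\bG_a$, the counterexample is a
surface; in characteristic $\neq2$ it is obtained from $\bP^2$ by gluing a
conic to one of its tangent lines. In prime characteristic, we do not treat the
analogue of Theorem \ref{thm:B} (ii) for stabilizers that are reductive but not
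linearly reductive.

Section \ref{sec:prel} recalls what we use from \cite{Br}. It also shows that
the invariant integral of finitely many regular functions on a reductive group
can be computed as an average over finitely many points, and gives a criterion
for linearizability on nonreduced schemes. In Section \ref{sec:obs}, we prove
that the part of the obstruction to linearization which disappears on $X^+$ is
built from regular functions on $G$, and hence is killed by finite averages.
Theorem \ref{thm:A} is deduced in Section \ref{sec:appl}. The counterexamples
are constructed in Section \ref{sec:ex}.

\medskip\noindent
{\bf Notation and conventions.}
Schemes are separated and of finite type over $k$, except that $\wG$-torsors
(taken for the \'etale topology) are only locally of finite type. A variety is
a reduced scheme. Algebraic groups and their subgroups are smooth. We write
$1$ for the neutral element, $\oG:=G/N$, and $\alpha,p_2:G\times X\to X$ for
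the action and the projection. Note that $G$ and $\oG$ have the same character
group. The space of lines in a vector space $E$ is denoted by $\bP(E)$. In
Sections \ref{sec:prel}--\ref{sec:appl}, we assume that $\car(k)=0$.

\section{Preliminary results}\label{sec:prel}

\subsection{Torsors and the obstruction group}

For a scheme $X$, with or without an action, set
\[ \Ob_G(X):=\Pic(G\times X)/p_2^*\Pic(X). \]
We write this group additively. A $\wG$-torsor $\pi:Y\to X$ defines a line
bundle $c(\pi)$ on $G\times X$, the quotient of $G\times Y\times\bA^1$ by the
action $\lambda\cdot(g,y,z)=(g,\lambda y,\lambda(g)z)$ of $\wG$. This yields a
homomorphism $c:H^1_\et(X,\wG)\to\Ob_G(X)$, compatible with pull-backs in $X$.
For $a\in G$, the restriction $P_a$ of $c(\pi)$ to $\{a\}\times X$ is the line
bundle associated with $\pi$ and the character $\lambda\mapsto\lambda(a)$ of
$\wG$. In particular, $P_1$ is trivial.

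We will use the following results of \cite{Br}.

\begin{itemize}
\item[(B1)] If $Z$ is reduced and locally of finite type, then every unit on
$G\times Z$ has the form $(g,z)\mapsto\chi_z(g)f(z)$, where $f\in\cO(Z)^*$ and
$z\mapsto\chi_z\in\wG$ is locally constant. Hence a unit on $G\times G\times Z$
which equals $1$ on $\{1\}\times G\times Z$ and on $G\times\{1\}\times Z$ is
equal to $1$ \cite[Lems.~2.6, 2.8]{Br}.
\item[(B2)] If $Z$ is a seminormal variety, then $n\,\Ob_G(Z)$ is contained in
the image of $c$ \cite[Thm.~3.3]{Br}.
\item[(B3)] A $G$-action on $X$ lifts uniquely to $X^+$. It also lifts uniquely
to any $\wG$-torsor over $X$, and commutes there with $\wG$
\cite[Lem.~3.5, Prop.~4.3]{Br}.
\end{itemize}

In \cite{Br}, (B3) is stated for varieties. It extends to schemes since
$X_\red$ is $G$-stable and the \'etale site is invariant under universal
homeomorphisms. By the same invariance, $\sigma^*$ identifies
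$H^1_\et(X,\wG)$ with $H^1_\et(X^+,\wG)$.

For $a\in G$, let $\tau_a(g,x):=(ag,x)$. A \emph{family} is a nonempty finite
sequence $\ba=(a_1,\dots,a_m)$ in $G$; its length is $m$. It acts on
$\Ob_G(X)$ by
\[ \ba\cdot\zeta:=\tau_{a_1}^*\zeta+\cdots+\tau_{a_m}^*\zeta. \]
These operators commute with pull-backs in $X$. A composite of such operators,
or a positive multiple of one, is again given by a family. Since
$\tau_a^*c(\pi)\cong c(\pi)\otimes p_2^*P_a$, we have
\begin{equation}\label{eqn:c}
\ba\cdot c(\pi)=m\,c(\pi)\quad\text{in }\Ob_G(X).
\end{equation}

\subsection{Finite averages on a reductive group}

If $G$ is reductive, there is a unique linear form $\int$ on $\cO(G)$ which is
invariant under left and right translations and satisfies $\int1=1$. The next
lemma is an algebraic counterpart of the existence of averaging sets, due to
Seymour and Zaslavsky \cite{SZ}.

\begin{lemma}\label{lem:design}
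Let $G$ be reductive, and $E\subset\cO(G)$ a finite-dimensional subspace. Then
there is a family $(a_1,\dots,a_m)$ such that
$\sum_i\phi(a_ig)=m\int\phi$ for all $\phi\in E$ and $g\in G$.
\end{lemma}

\begin{proof}
We may assume that $E$ contains $1$ and is stable under right translations.
It is then enough to obtain the equality for $g=1$. Consider the morphism
\[ \varepsilon:G\longrightarrow(E/k)^*,\qquad
\varepsilon(a)(\phi):=\phi(a)-\textstyle\int\phi. \]
A function on $G$ with zero differential is constant. Hence the images of the
differentials $d\varepsilon_a$, where $a\in G$, span $(E/k)^*$. So for some
$r\geq1$, the map $G^r\to(E/k)^*$, $(a_i)\mapsto\sum\varepsilon(a_i)$ is smooth
at some point, and its image contains a dense open subset $\Omega$. As $\Omega$
meets $-\Omega$, there exist $a_1,\dots,a_{2r}$ with $\sum\varepsilon(a_i)=0$.
\end{proof}

\subsection{Linearizability on nonreduced schemes}

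Let $Y$ be a $G$-scheme, locally of finite type, and $L$ an $N$-linearized line
bundle on $Y$. The map $\alpha$ is equivariant when $N$ acts on $G\times Y$ by
$u\cdot(g,y)=(ug,y)$. So $\alpha^*L$ descends to a line bundle $L^\sharp$ on
$\oG\times Y$, whose restriction to $\{1\}\times Y$ is $L$. This construction
commutes with tensor products and equivariant pull-backs. For $a\in G$ with
image $\bar a\in\oG$, the translate $a^*L$ is $N$-linearized, with $u\in N$
acting via $aua^{-1}$. Since $\alpha^*a^*L=\tau_a^*\alpha^*L$, we obtain
\begin{equation}\label{eqn:sharp}
(a^*L)^\sharp\cong\tau_{\bar a}^*L^\sharp.
\end{equation}

For reduced schemes, the following is a consequence of \cite[Lem.~2.9]{Br}. In
general, we correct the failure of the cocycle condition by the usual argument
for the vanishing of the cohomology of a reductive group.

\begin{lemma}\label{lem:crit}
If $L^\sharp\in p_2^*\Pic(Y)$, then $L$ is $G$-linearizable.
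\end{lemma}

\begin{proof}
There is an isomorphism $L^\sharp\to p_2^*L$ which is the identity on
$\{1\}\times Y$. Pull it back to $\Phi:\alpha^*L\to p_2^*L$. Using points with
values in schemes, we write it as $\Phi(g,y):L_{gy}\to L_y$. By construction,
$\Phi(ug,y)\circ u=\Phi(g,y)$ for $u\in N$. Define a unit $\omega$ on
$G\times G\times Y$ by
\[ \Phi(h,y)\circ\Phi(g,hy)=\omega(g,h,y)\,\Phi(gh,y). \]
Then $\omega(ug,h,y)=\omega(g,h,y)$ and $\omega(1,h,y)=\omega(g,1,y)=1$. By
(B1), $\omega-1$ is locally nilpotent. Thus $\gamma:=\log\omega$ is a
well-defined, locally nilpotent function on $\oG\times G\times Y$. Computing
$\Phi(l,y)\Phi(h,ly)\Phi(g,hly)$ in two ways gives
\[ \gamma(h,l,y)+\gamma(g,hl,y)=\gamma(g,h,ly)+\gamma(gh,l,y). \]
For any scheme $S$ locally of finite type, the maps $\int\otimes\,\id$ on the
affine open subsets of $S$ glue to a map $\cO(\oG\times S)\to\cO(S)$. It
commutes with pull-backs in $S$, is invariant under right translation by
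$\oG(S)$, and preserves locally nilpotent functions. Let $b(h,y)$ be the
integral of $\gamma(g,h,y)$ with respect to $g\in\oG$. Integrating the above
identity yields
\[ \gamma(h,l,y)+b(hl,y)=b(h,ly)+b(l,y). \]
This says that $\exp(-b)\,\Phi$ satisfies the cocycle condition.
\end{proof}

\section{The obstruction group of an arbitrary scheme}\label{sec:obs}

In this section, $X$ is a scheme; no action on $X$ is involved.

\subsection{D\'evissage of the seminormalization}

We identify the topological spaces of $X$ and $X^+$. Consider coherent
subalgebras $\cO_{X_\red}\subset\cA\subset\cB\subset\cO_{X^+}$; they all have
the same residue fields. We say that $\cA\subset\cB$, or the corresponding
morphism of schemes, is \emph{elementary} if there is a coherent ideal $J$ of
$\cB$ such that $\cB=\cA+J$ and $J^2\subset\cA$.

\begin{lemma}\label{lem:dev}
The morphism $X^+\to X_\red$ is a composite of elementary morphisms.
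\end{lemma}

\begin{proof}
We prove this for any $\cA\subset\cB$ as above, by noetherian induction on the
support $Z$ of $\cB/\cA$. Let $J\subset\cB$ be the radical ideal of $Z$. The
conductor is an ideal of $\cB$ with zero set $Z$, and hence $J^s\subset\cA$ for
some $s$. In the chain
\[ \cA=\cA+J^s\subset\cdots\subset\cA+J^2\subset\cA+J\subset\cB, \]
the inclusion $\cA+J^{i+1}\subset\cA+J^i$ is elementary for $i\geq1$, with
ideal $J^i$. Moreover, $\cB/(\cA+J)$ vanishes at the generic points of $Z$,
since the residue fields agree. So the induction hypothesis applies to the last
inclusion.
\end{proof}

The isomorphism (\ref{eqn:log}) below is an easy case of the comparison of
Roberts and Singh \cite{RS} for subintegral extensions of $\bQ$-algebras.

\begin{lemma}\label{lem:add}
Let $f:Z'\to Z$ be either an elementary morphism or the inclusion
$X_\red\to X$. Then there exist a $k$-vector space $V$ and exact sequences
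\[ \cO(S)\otimes_kV\longrightarrow\Pic(S\times Z)
\stackrel{f^*}{\longrightarrow}\Pic(S\times Z'), \]
functorial in the smooth affine variety $S$.
\end{lemma}

\begin{proof}
In the second case, let $\cN$ be the nilradical of $\cO_X$. The exponential
identifies $p_2^*\cN$ with the kernel of the surjection
$\cO^*_{S\times X}\to\cO^*_{S\times X_\red}$. Since
$H^1(S\times X,p_2^*\cN)=\cO(S)\otimes H^1(X,\cN)$, we may take
$V=H^1(X,\cN)$.

In the first case, $S\times Z'\to S\times Z$ is a homeomorphism. Denote the two
structure sheaves by $\cA\subset\cB$, and the pull-back of the given ideal by
$J$. We still have $\cB=\cA+J$ and $J^2\subset\cA$. We claim that
\begin{equation}\label{eqn:log}
\cB/\cA=J/(J\cap\cA)\longrightarrow\cB^*/\cA^*,\qquad j\longmapsto1+j
\end{equation}
is an isomorphism. Both sides vanish outside the zero set of $J$, so we work
with stalks at a point of that set. Note that $\cA\cap\cB^*=\cA^*$. The map
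$j\mapsto1+j$ is a homomorphism $J\to\cB^*/\cA^*$, since
\[ (1+j)(1+j')\in(1+j+j')(1+J^2). \]
Its kernel is $J\cap\cA$. It is surjective: if $a+j$ is a unit, where
$a\in\cA$ and $j\in J$, then $a\in\cA^*$ and $a+j=a(1+j/a)$. This proves the
claim. As $\cB/\cA=p_2^*(\cO_{Z'}/\cO_Z)$, the cohomology sequence of
$1\to\cA^*\to\cB^*\to\cB^*/\cA^*\to1$ gives the assertion with
$V=H^0(Z,\cO_{Z'}/\cO_Z)$.
\end{proof}

\begin{lemma}\label{lem:div}
The kernel of $\sigma^*:\Pic(X)\to\Pic(X^+)$ is divisible, and the kernel of
$\sigma^*:\Ob_G(X)\to\Ob_G(X^+)$ is torsion-free.
\end{lemma}

\begin{proof}
For a smooth affine variety $S$, let $K(S)$ be the first hypercohomology group
of the complex $\cO^*_{S\times X}\to\cO^*_{S\times X^+}$, placed in degrees $0$
and $1$. By Lemma \ref{lem:dev} and the proof of Lemma \ref{lem:add}, the
cohomology sheaves of this complex are uniquely divisible. So $K(S)$ is a
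$\bQ$-vector space. It sits in an exact sequence
\[ \cO(S\times X)^*\to\cO(S\times X^+)^*\to K(S)\to\Pic(S\times X)
\to\Pic(S\times X^+). \]
Taking $S=\Spec(k)$ gives the first assertion. The sequence for $\Spec(k)$ is a
direct summand of that for $G$, via $1\in G$. In the complementary summand, the
first arrow is surjective by (B1). Thus, the kernel of
$\Ob_G(X)\to\Ob_G(X^+)$ is isomorphic to a direct summand of $K(G)$.
\end{proof}

\subsection{Averaging the obstruction}

\begin{theorem}\label{thm:obs}
Let $G$ be reductive, and $\zeta\in\Ob_G(X)$.

\smallskip\noindent
{\rm (i)} If $\sigma^*\zeta=0$, then $\ba\cdot\zeta=0$ for some family $\ba$.

\smallskip\noindent
{\rm (ii)} In general, there exist a family $\ba$ and a $\wG$-torsor $\pi$ over
$X$ such that $\ba\cdot\zeta=c(\pi)$.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:dev}, $\sigma$ is a composite of morphisms $f:Z'\to Z$ as
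in Lemma \ref{lem:add}. As families can be composed and commute with
pull-backs, it suffices to show that any $\zeta\in\Ob_G(Z)$ with $f^*\zeta=0$
is killed by some family. Represent $\zeta$ by a line bundle which is trivial
on $\{1\}\times Z$. Its pull-back to $G\times Z'$ comes from $Z'$ and is
trivial on $\{1\}\times Z'$, hence is trivial. So $\zeta$ is the image of a
finite sum $\sum_j\phi_j\otimes v_j\in\cO(G)\otimes V$. Apply Lemma
\ref{lem:design} to the span of the $\phi_j$. By functoriality for the left
translations of $G$, the class $\ba\cdot\zeta$ is the image of
$1\otimes m\sum_j(\int\phi_j)v_j$. By functoriality for $G\to\Spec(k)$, this
image lies in $p_2^*\Pic(Z)$.

(ii) By (B2), there is a $\wG$-torsor $\pi_0$ over $X$ such that
$\sigma^*(n\zeta-c(\pi_0))=0$. By (i) and (\ref{eqn:c}), there is a family
$\ba_0$, of length $m$ say, such that $n\,\ba_0\cdot\zeta=m\,c(\pi_0)$. Let
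$\ba$ consist of $n$ copies of $\ba_0$, and let $\pi$ have class $m[\pi_0]$.
\end{proof}

\section{Applications to group actions}\label{sec:appl}

From now on, $X$ is a $G$-scheme. For a family $\ba$ and a line bundle $L$ on
$X$, we set $L_\ba:=a_1^*L\otimes\cdots\otimes a_m^*L$.

\subsection{Linearization on free abelian covers}

\begin{proof}[Proof of Theorem \ref{thm:A} {\rm (i)}]
Choose an $N$-linearization of $L$. Apply Theorem \ref{thm:obs} (ii) to the
reductive group $\oG$ and the class of $L^\sharp$, and lift the resulting
family to a family $\ba$ in $G$. In view of (\ref{eqn:sharp}), we get
$(L_\ba)^\sharp=c(\pi)$ in $\Ob_{\oG}(X)$ for some $\wG$-torsor $\pi:Y\to X$.
The group $G$ acts on $Y$ by (B3). Since the torsor $\pi$ becomes trivial over
$Y$, we have $(\pi^*L_\ba)^\sharp\in p_2^*\Pic(Y)$. We conclude by Lemma
\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} {\rm (ii)}]
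For a line bundle $M$ on $X$, let $\psi(M)\in\Ob_G(X)$ be the class of
$\alpha^*M=M^\sharp$. Now take $M:=L^{\otimes n}$. By (B2), there is a
$\wG$-torsor $\pi$ such that $\sigma^*(\psi(M)-c(\pi))=0$. By Theorem
\ref{thm:obs} (i) and (\ref{eqn:c}), there is a family $\ba$ of length $m$ with
$\psi(M_\ba)=m\,c(\pi)$.

The line bundles $\alpha^*M$ and $p_2^*M\otimes c(\pi)$ agree on
$\{1\}\times X$, and hence become isomorphic on $G\times X^+$. Thus
$\sigma^*a^*M\cong\sigma^*(M\otimes P_a)$ for all $a\in G$. Each $P_a$ is
$G$-linearizable by (B3); so $P:=\bigotimes_iP_{a_i}$ satisfies $\psi(P)=0$.
By Lemma \ref{lem:div}, we may write
\[ M_\ba\cong(M\otimes R)^{\otimes m}\otimes P, \]
where $\sigma^*R$ is trivial. Set $L':=M\otimes R$. Then $\psi(L')-c(\pi)$ is
killed by $m$. It is also killed by $\sigma^*$, since the action lifts to
$X^+$. So it vanishes by Lemma \ref{lem:div}. As before, Lemma \ref{lem:crit}
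shows that $\pi^*L'$ is $G$-linearizable.
\end{proof}

\begin{remark}
For a variety $X$, Theorem \ref{thm:A} (i) yields an exact criterion: some
$L_\ba$ becomes $G$-linearizable on a $\wG$-torsor if and only if some $L_\ba$
is $N$-linearizable. Indeed, a line bundle on a reduced scheme has at most one
$N$-linearization, by (B1) for $N$. So an $N$-linearization of $\pi^*L_\ba$
commutes with $\wG$, and descends to $X$.
\end{remark}

\subsection{Local quasi-projectivity}

The passage from a $\wG$-torsor to a finite cover in the next proof follows
that of \cite[Thm.~4.8]{Br} for tori.

\begin{proof}[Proof of Theorem \ref{thm:A} {\rm (iii)}]
Let $x\in X(k)$. Choose an $N$-linearizable line bundle $L$ and a section $s$
such that $X_s$ is an affine neighborhood of $x$. Take $\ba$ and $\pi:Y\to X$
as in (i), and linearize $\pi^*L_\ba$. The section $t:=\bigotimes_ia_i^*s$ of
$L_\ba$ has nonvanishing locus $X_t=\bigcap_ia_i^{-1}X_s$, which is affine. It
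meets the orbit of $x$, since the nonempty open subsets
$\{g\in G\mid a_igx\in X_s\}$ of the irreducible variety $G$ have a common
point. So $\Omega:=G\cdot X_t$ is an open neighborhood of $x$.

Choose a quasi-compact open subset of $Y$ with image $\Omega$, and let $W$ be
its $G$-saturation; it is still open and quasi-compact. For $g\in G$, the
section $g\cdot\pi^*t$ of $\pi^*L_\ba$ has nonvanishing locus
$W\cap\pi^{-1}(gX_t)$ in $W$. This locus is quasi-finite and separated over an
affine scheme, hence quasi-affine. These loci cover $W$, so that $\pi^*L_\ba$
is ample on $W$ by \cite[4.5.2, 5.1.2]{EGA}. Thus, $W$ is $G$-quasiprojective.

The scheme $W\times_XW$ is quasi-compact, and is the disjoint union of the
$W\cap\lambda W$ for $\lambda\in\wG$. So we may choose $d\geq1$ such that
$W\cap\lambda W=\emptyset$ for all nonzero $\lambda\in d\wG$. Then
$Y/d\wG\to X$ is an equivariant torsor under the finite group $\wG/d\wG$. The
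map $W\to Y/d\wG$ is an \'etale monomorphism, hence an open immersion. The
translates of its image under $\wG/d\wG$ cover the preimage of $\Omega$.

Finally, cover $X$ by finitely many such subsets $\Omega$, and let $X'$ be the
fiber product over $X$ of the corresponding finite torsors. It has the required
property, since ample linearized line bundles pull back to such bundles under
finite equivariant morphisms.
\end{proof}

\section{Actions which are not locally quasi-projective}\label{sec:ex}

In this section, $k$ has arbitrary characteristic unless otherwise stated.

\subsection{Orbits of the additive group}

We let $\bG_a$ act on $\bP^1=\bA^1\cup\{\infty\}$ by translations.

\begin{lemma}\label{lem:lift}
Let $B$ be a smooth irreducible variety with trivial $\bG_a$-action, and
$\phi:\bP^1\times B\to X$ a $\bG_a$-equivariant morphism which maps
$\{\infty\}\times B$ to a point $x$. Let $W\to X$ be \'etale and
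$\bG_a$-equivariant, and $w\in W$ a point above $x$. Then $\phi$ lifts to an
equivariant morphism $\bP^1\times B\to W$ which maps $\{\infty\}\times B$ to
$w$.
\end{lemma}

\begin{proof}
The scheme $W\times_X(\bP^1\times B)$ is smooth and contains the prime divisor
$D:=\{w\}\times\{\infty\}\times B$. Let $W_0$ be the connected component
containing $D$; it is irreducible and $\bG_a$-stable. Its image in
$\bP^1\times B$ is open, stable and contains $\{\infty\}\times B$. Hence
$W_0\to\bP^1\times B$ is surjective.

By equivariance, the preimage of $\bA^1\times B$ in $W_0$ is $\bA^1\times F$,
where $F$ is irreducible and \'etale over $B$. The subfield $k(F)$ of $k(W_0)$
is algebraic over $k(B)$. The local ring $\cO_{W_0,D}$ is normal and contains
$k(B)$, hence contains $k(F)$. So $k(F)$ embeds over $k(B)$ in the residue
field $k(D)=k(B)$. Thus, $W_0\to\bP^1\times B$ is birational. Being \'etale,
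separated and surjective, it is an isomorphism by Zariski's main theorem.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $K\subset K'$ be linear algebraic groups, not necessarily connected, and
$u:\bG_a\to K$ a closed immersion of groups with image $U$ contained in the
unipotent radical $R_u(K)$. Then there exist a finite-dimensional $K'$-module
$E$ and linearly independent $e,f\in E$ such that the line $ke$ is $K$-stable
and $u(t)f=f+te$ for all $t$. If $K=K'$, we may assume that $K$ fixes $e$.
\end{lemma}

\begin{proof}
The varieties $R_u(K)/U$ and $K/R_u(K)$ are affine. By descent, $K/U$ is
affine, and so is the morphism $K'/U\to K'/K$.

By Chevalley's theorem, $K'/K$ is an orbit in the projectivization of some
$K'$-module. Choose a homogeneous polynomial which vanishes on the boundary of
this orbit, but not on the orbit. It defines a nonzero $s\in\cO(K')$, an
eigenvector of $K$ for right translations, such that $K'_s/K$ is affine. If
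$K=K'$, we simply take $s=1$.

Then $K'_s/U$ is affine, and hence the $\bG_a$-torsor $K'_s\to K'_s/U$ is
trivial. So there exists $f_0\in\cO(K'_s)$ such that $f_0(gu(t))=f_0(g)+t$.
Choose $r$ such that $f:=s^rf_0$ lies in $\cO(K')$, and set $e:=s^r$. As $U$
fixes $s$, we may take for $E$ the submodule of $\cO(K')$ generated by $e$ and
$f$ under right translations.
\end{proof}

We will also use the following construction. Let $P$ be a projective variety,
$z\in P$ a point and $r\geq1$. Replacing the local ring at $z$ with
$k+\fm_z^r$ defines a complete variety $P_{z,r}$ and a finite bijective
morphism $P\to P_{z,r}$. Every line bundle on $P$ descends to $P_{z,r}$, since
$\cO_P^*/\cO_{P_{z,r}}^*$ is a skyscraper sheaf. So $P_{z,r}$ is projective.
Any algebraic group action on $P$ fixing $z$ descends as well.

\subsection{Projective examples in characteristic zero}

The next lemma is a local form of the obstruction observed for the cuspidal
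cubic in \cite[Ex.~2.16]{Br}.

\begin{lemma}\label{lem:cusp}
Assume that $\car(k)=0$. Let $\bG_a$ act on a $G$-scheme $X$ via a homomorphism
$\bG_a\to G$, and let $\phi:\bP^1\to X$ be a nonconstant equivariant morphism
with zero differential at $\infty$. Then $X$ is not locally $G$-quasiprojective
at $\phi(\infty)$.
\end{lemma}

\begin{proof}
Otherwise, Lemma \ref{lem:lift} yields a morphism with the same properties from
$\bP^1$ to a $G$-quasiprojective scheme, and hence to $\bP(V)$ for some
$G$-module $V$. It has the form $t\mapsto[\exp(t\xi)v]$, where $\xi$ is
nilpotent. Let $d\geq1$ be the largest integer such that $\xi^dv\neq0$. In the
coordinate $s=1/t$, this morphism is
\[ s\longmapsto[\xi^dv+d\,s\,\xi^{d-1}v+O(s^2)]. \]
As $\xi^dv$ and $\xi^{d-1}v$ are linearly independent, its differential at
$s=0$ is nonzero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:proj}
Assume that $\car(k)=0$, and that neither $G$ nor its closed subgroup $H$ is
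reductive. Then there exist an irreducible projective $G$-variety $X$ and a
point $x$ with stabilizer $H$, at which $X$ is not locally
$G$-quasiprojective.
\end{proposition}

\begin{proof}
Choose a finite-dimensional $G$-module $F_0$ and $v\in F_0$ such that
$[v]\in\bP(F_0)$ has stabilizer $H$. Choose a nonzero $\xi\in\Lie\,R_u(H)$;
then $\xi v=0$.

Given a finite-dimensional $G$-module $E$ with a nonzero fixed vector $e$,
denote by $\nu:\bP(E)\to P$ the morphism to $P:=\bP(E)_{[e],2}$. It is
equivariant, and has zero differential at $[e]$. Lemma \ref{lem:cusp}, applied
to $t\mapsto(\nu[f+te],p)$, yields the following.

\smallskip\noindent
$(*)$ \emph{Let $\eta\in\Lie\,G$ be nilpotent, and suppose that $\eta f=e$ for
some $f\in E$. Let $F$ be a finite-dimensional $G$-module, and $p\in\bP(F)$ a
point fixed by $\exp(k\eta)$. Then $P\times\bP(F)$ is not locally
$G$-quasiprojective at $(\nu[e],p)$.}

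\smallskip
If $\xi\in\Lie\,N$, then Lemma \ref{lem:slice} with $K=K'=G$ provides $E,e,f$
with $\xi f=e$. We conclude by $(*)$, with $F=F_0$ and $p=[v]$.

Assume now that $\xi\notin\Lie\,N$. We will deform $\xi$ to elements to which
$(*)$ applies. Choose a Levi decomposition $G=N\rtimes M$. Then $G$ acts by
affine transformations on the nonzero vector space $V:=N/[N,N]$, with $N$
acting by translations and $M$ linearly. Let $E$ be the $G$-module of affine
functions on $V$, and $e:=1$. Since $\xi$ is nilpotent on $E/ke$, there is a
nonconstant $f\in E$ with $\xi f=\kappa e$ for some $\kappa\in k$. There is
also $\eta\in\Lie\,N$ with $\eta f=e$. For $y\in k$, the element
$\xi_y:=\xi+y\eta$ is nilpotent, as it lies in the Lie algebra of the unipotent
group $\exp(k\xi)N$. Moreover,
\[ \xi_yf=(\kappa+y)e. \]

Next, apply Lemma \ref{lem:slice} to $HN/N\subset\oG$ and the image of
$\exp(k\xi)$. We obtain a $\oG$-module $F_1$ and linearly independent
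$e_1,f_1\in F_1$ such that $ke_1$ is $H$-stable, $\xi e_1=0$ and
$\xi f_1=e_1$. Note that $\xi_y$ acts on $F_1$ as $\xi$ does. Let
$r:=\dim F_0$ and $F:=S^rF_1\otimes F_0$. Imitating the Dixmier map of a
locally nilpotent derivation, set
\[ v_y:=\sum_{i=0}^r\frac{(-1)^i}{i!}\,e_1^{r-i}f_1^i\otimes\xi_y^iv\ \in F. \]
This vector depends polynomially on $y$. It is nonzero, because the monomials
$e_1^{r-i}f_1^i$ are linearly independent. The sum giving $\xi_yv_y$
telescopes, and $\xi_y^{r+1}v=0$; hence $\xi_yv_y=0$. Also,
$v_0=e_1^r\otimes v$, so that $[v_0]$ has stabilizer $H$.

Let $X:=P\times\bP(F)$ and $x_y:=(\nu[e],[v_y])$. By $(*)$, $X$ is not locally
$G$-quasiprojective at $x_y$ when $y\neq-\kappa$. But the set of points at
which $X$ is locally $G$-quasiprojective is open. So it does not contain
$x:=x_0$, which has stabilizer $H$.
\end{proof}

\subsection{Seminormal examples}

We now obstruct quasi-projectivity by identifying curves of different degrees,
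as in the classical examples of complete nonprojective varieties. The point is
that a unipotent group forces this identification to persist in every
equivariant \'etale neighborhood.

\begin{proposition}\label{prop:semi}
Let $H\subset G$ be a nonreductive closed subgroup. Then there exist an
irreducible seminormal $G$-variety $X$, proper over $G/H$, and a point $x$ with
stabilizer $H$, such that no equivariant \'etale neighborhood of $x$ is
quasi-projective.
\end{proposition}

\begin{proof}
\emph{Construction.} Choose a subgroup $U\cong\bG_a$ of $R_u(H)$, and take
$E,e,f$ as in Lemma \ref{lem:slice} with $K=K'=H$. Let $Q\subset{\rm GL}(E)$ be
the stabilizer of $e$. It is connected, and $H$ acts on $E$ through $Q$. Denote
by $S^2E$ the degree $2$ part of the symmetric algebra, and consider the finite
$Q$-equivariant morphisms
\[ i,j:\bP(E)\longrightarrow\bP(S^2E),\qquad i[v]=[ev],\quad j[v]=[v^2]. \]
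Let $D_1,D_2$ be their reduced images. Then $i$ is an isomorphism onto $D_1$,
and $h:=j\circ i^{-1}:D_1\to D_2$ is finite. By unique factorization, the
scheme $\Sigma:=D_1\cap D_2$ is supported at $z:=[e^2]$.

Choose $r\geq1$ such that $\fm_z^r\cO_\Sigma=0$, and consider
$\rho:D_2\to D:=(D_2)_{z,r}$. On $\Sigma$, both $\rho$ and $\rho\circ h$ factor
through the reduced point $\rho(z)$. So they glue to a finite surjective
$Q$-equivariant morphism $D_1\cup D_2\to D$.

As $\bP(S^2E)$ and $D$ are projective, the pushout
$Z_0:=\bP(S^2E)\sqcup_{D_1\cup D_2}D$ is a scheme, and the map
$\bP(S^2E)\to Z_0$ is finite and surjective \cite[Thm.~5.4]{Fe}. Thus $Z_0$ is
a complete irreducible variety. The group $Q$ acts on it, since the formation
of the pushout commutes with products by $Q$. Let $Z$ be the seminormalization
of $Z_0$, a $Q$-variety by \cite[Lem.~3.5]{Br}. As $\bP(S^2E)$ is normal and
$Z\to Z_0$ is bijective, we obtain a finite $Q$-equivariant morphism
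\[ \nu:\bP(S^2E)\longrightarrow Z\quad\text{such that}\quad
\nu\circ i=\nu\circ j. \]

The $Q$-torsor $G\times^HQ\to G/H$ parametrizes the bases of the vector bundle
$G\times^HE$ that begin with the nowhere vanishing section $e$. Hence it is
locally trivial for the Zariski topology. So $X:=G\times^HZ$ is a variety,
locally a product of $Z$ with an open subset of $G/H$. It is irreducible,
proper over $G/H$, and seminormal by \cite[Lem.~3.4]{Br}. We view $Z$ as the
fiber at the base point. Then $x:=\nu(z)$ has stabilizer $H$.

\smallskip
\emph{Lifting a plane.} Let $W\to X$ be \'etale and $G$-equivariant, and
$w\in W$ a point above $x$. Consider the $U$-stable plane
$\Pi:=\bP(S^2\langle e,f\rangle)$. We claim that $\nu|_\Pi$ lifts to a morphism
$\tilde\nu:\Pi\to W$ with $\tilde\nu(z)=w$.

Let $W_0$ be the connected component of $W\times_X\Pi$ containing $(w,z)$. It
is smooth, irreducible and $U$-stable. The formula
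\[ (t,\beta,\gamma)\longmapsto t\cdot[f^2+\beta ef+\gamma e^2]
=[f^2+(2t+\beta)ef+(t^2+\beta t+\gamma)e^2] \]
defines an equivariant morphism $\bP^1\times\bA^2\to\Pi$, which maps
$\{\infty\}\times\bA^2$ to $z$ and restricts to an open immersion on
$\{0\}\times\bA^2$. By Lemma \ref{lem:lift}, it lifts to $W_0$. So $W_0\to\Pi$
has a section over a dense open subset, and hence is birational. Moreover,
$t\cdot[ef+\gamma e^2]=[ef+(t+\gamma)e^2]$ also tends to $z$. Thus, the closure
of every $U$-orbit in $\Pi$ contains $z$, and $W_0\to\Pi$ is surjective. It is
therefore an isomorphism, which proves the claim.

\smallskip
\emph{Comparing degrees.} On the line $\ell:=\bP\langle e,f\rangle$, the maps
$\tilde\nu\circ i$ and $\tilde\nu\circ j$ lift the same morphism $\ell\to X$,
and agree at $[e]$. As $W\to X$ is \'etale and separated, they are equal. Let
$L$ be a line bundle on $W$, and write $\tilde\nu^*L\cong\cO_\Pi(d)$. Pulling
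back to $\ell$ by $i$ and by $j$ gives $d=2d$, so that $d=0$. Since $\tilde\nu$
is finite, $L$ is not ample.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:B} and Corollary \ref{cor:C}}

We use the following result of Alper, Hall and Rydh
\cite[Thm.~1.1, \S4.2]{AHR}: if the scheme-theoretic stabilizer of a point $x$
of a $G$-scheme is linearly reductive, then $x$ has an affine equivariant
\'etale neighborhood. In particular, the scheme is locally $G$-quasiprojective
at $x$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $H$ is reductive, both assertions follow from the result just recalled. If
$G$ is reductive, then every quasi-projective $G$-scheme is everywhere locally
$G$-quasiprojective by Theorem \ref{thm:A} (iii). The converses are
Propositions \ref{prop:proj} and \ref{prop:semi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(i) In characteristic $0$, this follows from Theorem \ref{thm:A} (iii), and
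from Proposition \ref{prop:proj} with $H=G$. In prime characteristic, it is
proved in \cite[\S4.3]{Br}.

(ii) If $G$ is a torus, then all stabilizers are diagonalizable, hence linearly
reductive. Otherwise, a Borel subgroup $H$ of $G$ is not reductive. As $G/H$ is
complete, Proposition \ref{prop:semi} yields a complete counterexample.
\end{proof}

\begin{remark}
The assumption of Theorem \ref{thm:A} (iii) cannot be weakened to local
$N$-quasiprojectivity, even for projective varieties. Take
$G=\bG_a\times{\rm SL}_2$ in Proposition \ref{prop:proj}, and for $H$ a Borel
subgroup of ${\rm SL}_2$. The stabilizer of $x$ in $N=\bG_a$ is trivial. So $X$
is locally $N$-quasiprojective on a $G$-stable open neighborhood of $x$, but it
is not locally $G$-quasiprojective at $x$.
\end{remark}

\end{document}
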